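\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathsf{T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp spectral bounds on generalized books\\ and on edges in cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, no isolated vertices and spectral radius $\rho$. Let $bk_r(G)$ be the largest number of common neighbors of an $r$-clique, and let $\tau_t(G)$ be the number of edges that lie in a $t$-clique. Zhao, You, Zeng and Zhang [arXiv:2607.15071] showed that $\rho^2\ge m$ forces $bk_2(G)\ge \rho/3$ and $\tau_3(G)\ge\rho$, unless $G$ is complete bipartite. They asked for the optimal constants in the two analogous statements for larger cliques.

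We answer both questions for all clique sizes. If $r\ge3$, $\rho^2\ge 2m(1-\frac1r)$ and $G$ is not a regular complete $r$-partite graph, then
\[
bk_r(G)\ge \rho-\frac{r-1}{r+1}\cdot\frac{2m}{\rho}\ge\frac{\rho}{r+1}
\qquad\text{and}\qquad
\tau_{r+1}(G)\ge\rho^2-m\ge\frac{r-2}{r}\,m .
\]
For triangles, we strengthen $\tau_3(G)\ge\rho$ to $\tau_3(G)\ge\rho+(\rho^2-m)$ and find all extremal graphs. We also extend the book theorem of Edwards and of Khad\v{z}iivanov and Nikiforov: an $n$-vertex graph with more than $(1-\frac1r)\frac{n^2}{2}$ edges has $bk_r(G)>\frac{r-1}{r(r+1)}n$, and this is best possible.
\end{abstract}

\section{Introduction}

A graph that just exceeds a Tur\'an-type threshold usually contains much more than one copy of the forbidden clique. We study two measures of this excess: how many cliques share all but one of their vertices, and how many edges the cliques cover. Our threshold is expressed through the spectral radius $\rho(G)$ and the number of edges. It is given by the following theorem of Nikiforov, whose inequality for $r=2$ goes back to Nosal \cite{Nosal}.

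\begin{theorem}[\cite{N02,N06}]\label{nik}
Let $r\ge2$. Every $K_{r+1}$-free graph $G$ with $m$ edges satisfies $\rho^2(G)\le 2m(1-\frac1r)$. If equality holds and $G$ has no isolated vertices, then $G$ is complete bipartite when $r=2$, and regular complete $r$-partite when $r\ge3$.
\end{theorem}

The \emph{generalized book} $B_{r,k}=K_r\vee kK_1$ consists of $k$ copies of $K_{r+1}$ on a common $r$-clique. Let $bk_r(G)$ be the largest $k$ with $B_{r,k}\subseteq G$, and put $bk_r(G)=0$ if $G$ is $K_{r+1}$-free. Thus $bk_2(G)$ is the usual booksize. Let $\tau_t(G)$ be the number of edges of $G$ lying in a copy of $K_t$. The edges counted by $\tau_3(G)$ are called \emph{triangular}.

Edwards \cite{Edw} and Khad\v{z}iivanov and Nikiforov \cite{KN} proved that an $n$-vertex graph with $m>n^2/4$ edges has $bk_2(G)>n/6$. In fact $bk_2(G)\ge \frac{2m}{n}-\frac n3$; see \cite{BN}. Under the weaker assumption $\rho(G)>\sqrt m$, Li, Liu and Zhang \cite{LLZ} obtained $bk_2(G)>\frac1{24}\sqrt m$. The constant was raised to $\frac19$ by Zhai, Li and Lou \cite{ZLL} and to $\frac14$ by Chen, Li and Tang \cite{CLT}. Zhao, You, Zeng and Zhang then reached the optimal value $\frac13$, and also settled a conjecture of Li, Feng and Peng \cite{LFP} on triangular edges.

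\begin{theorem}[\cite{ZYZZ}]\label{src}
Suppose that $G$ has $m$ edges and no isolated vertices, is not complete bipartite, and has $\rho=\rho(G)\ge\sqrt m$. Then $bk_2(G)\ge\rho/3$ and $\tau_3(G)\ge\rho$.
\end{theorem}

The first bound has since been refined by Li, Liu and Ning.

\begin{theorem}[\cite{LLN}]\label{lln}
Under the assumptions of Theorem \ref{src},
\[
bk_2(G)\ge\max\Big\{\rho-\frac{2m}{3\rho},\ 2\rho-\frac{2m}{\rho}\Big\}.
\]
\end{theorem}

For $r\ge3$, it appears that only the orders of magnitude were known. If $\rho^2(G)>2m(1-\frac1r)$, then $bk_r(G)=\Omega_r(\sqrt m)$ by \cite{LLZ}, and $\tau_{r+1}(G)=\Omega_r(m)$ by \cite{ZYZZ}. The following two problems are posed in \cite[Section 5]{ZYZZ}.

\begin{problem}[\cite{ZYZZ}]\label{P1}
Given $r\ge2$, find the largest $c_r$ for which $\rho^2(G)>2m(1-\frac1r)$ implies $bk_r(G)\ge c_r\sqrt m$.
\end{problem}

\begin{problem}[\cite{ZYZZ}]\label{P2}
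Given $t\ge4$, find the largest $c'_t$ for which $\rho^2(G)>2m(1-\frac1{t-1})$ implies $\tau_t(G)\ge c'_t m$.
\end{problem}

We solve both problems, and we sharpen the bound on triangular edges in Theorem \ref{src}.

\subsection{Main results}

Our first theorem carries the book bounds of Theorems \ref{src} and \ref{lln} over to all cliques.

\begin{theorem}\label{t1}
Let $r\ge3$. Suppose that $G$ has $m$ edges and no isolated vertices, is not a regular complete $r$-partite graph, and that $\rho=\rho(G)$ satisfies $\rho^2\ge2m(1-\frac1r)$. Then
\begin{equation}\label{main}
bk_r(G)\ge\max\Big\{\rho-\frac{r-1}{r+1}\cdot\frac{2m}{\rho},\ \ r\rho-(r-1)\frac{2m}{\rho}\Big\}\ge\frac{\rho}{r+1}.
\end{equation}
Moreover, $bk_r(G)$ equals the first term of the maximum if and only if $G$ is regular and every $(r+1)$-clique $K$ has the following two properties: each vertex of $G$ has $r-1$ or $r$ neighbors in $K$, and each $r$-subset of $K$ has $bk_r(G)$ common neighbors.
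\end{theorem}

Each of the three expressions in \eqref{main} is attained by infinitely many graphs for every $r$. The same method extends the classical book theorem. Let $T_{n,r}$ be the $r$-partite Tur\'an graph on $n$ vertices.

\begin{theorem}\label{t2}
Let $r\ge2$, and let $G$ have $n$ vertices and $m>e(T_{n,r})$ edges. Then
\[
bk_r(G)\ge\frac{2m}{n}-\frac{r-1}{r+1}\,n .
\]
In particular, $m>(1-\frac1r)\frac{n^2}2$ implies $bk_r(G)>\frac{r-1}{r(r+1)}\,n$.
\end{theorem}

We turn to edges in cliques. Let $K_{p,q}^+$ be $K_{p,q}$ with one extra edge inside the part of size $p$. The next theorem shows that the whole surplus $\rho^2-m$ can be added to the second bound of Theorem \ref{src}.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{src},
\[
\tau_3(G)\ge\rho+(\rho^2-m),
\]
with equality if and only if $G$ is complete or $G\cong K^+_{4q+4,q}$ for some $q\ge1$.
\end{theorem}

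Since $\tau_3(G)\le m$, this also refines Stanley's inequality $\rho^2+\rho\le2m$ \cite{Stanley} for these graphs. For larger cliques, the surplus is already linear in $m$ at the threshold.

\begin{theorem}\label{t4}
Under the assumptions of Theorem \ref{t1},
\[
\tau_{r+1}(G)\ge\rho^2-m\ge\frac{r-2}{r}\,m .
\]
\end{theorem}

With Theorem \ref{src} for $r=2$ and the examples in Section \ref{sec-con}, we obtain the answers to both problems.

\begin{corollary}\label{cor}
In Problems \ref{P1} and \ref{P2}, $c_r=\frac1{r+1}\sqrt{\frac{2(r-1)}{r}}$ for all $r\ge2$, and $c'_t=\frac{t-3}{t-1}$ for all $t\ge4$.
\end{corollary}

\subsection{Notation}

Graphs are finite and simple. We write $A$ for the adjacency matrix of $G$, $e(G)$ for its number of edges, and $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$. For $S\subseteq V(G)$, $N(S)$ is the set of \emph{common} neighbors of $S$, and $\mathbf 1_S$ is the indicator vector of $S$. We abbreviate $\mathbf 1_{\{v\}}$ to $\mathbf e_v$. The norm $\|\cdot\|$ is Euclidean.

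A \emph{weighting} of $G$ is a non-negative vector $y=(y_v)_{v\in V(G)}$ whose entries sum to $1$. Its support is $\supp y$, and $y(S)=\sum_{v\in S}y_v$. Given $y$, we put
\[
h_v=1-(Ay)_v=y\big(V(G)\setminus N(v)\big),\qquad\text{so that}\qquad \sum_v y_vh_v=1-y^{\T}Ay .
\]

\subsection{Organization}

Section \ref{sec-pre} contains two lemmas on weightings. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec-book}, Theorem \ref{t3} in Section \ref{sec-tri}, and Theorem \ref{t4} in Section \ref{sec-cl}. Section \ref{sec-con} gives the extremal examples and some open questions.

\section{Preliminaries}\label{sec-pre}

The first lemma is the Motzkin--Straus inequality \cite{MS}, in the form given by the degree majorization argument of Erd\H{o}s \cite{E70}.

\begin{lemma}\label{ms}
Let $y$ be a weighting of $G$ whose support contains no $(r+1)$-clique. Then $\supp y$ has a partition into non-empty sets $V_1,\dots,V_k$ with $k\le r$ and
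\[
1-y^{\T}Ay\ge\sum_{i=1}^k y(V_i)^2\ge\frac1r .
\]
\end{lemma}

\begin{proof}
Let $U_1=\supp y$. While $U_i\ne\emptyset$, choose $v_i\in U_i$ with $h_{v_i}$ minimum, and put $V_i=U_i\setminus N(v_i)$ and $U_{i+1}=U_i\cap N(v_i)$. The vertices $v_i$ form a clique, so there are at most $r$ steps. Every $u\in V_i$ has $h_u\ge h_{v_i}\ge y(V_i)$. Multiplying by $y_u$ and summing gives the first inequality. The second is the Cauchy--Schwarz inequality.
\end{proof}

For a real number $b\ge0$, define
\[
L_b(G)=\max\big\{y^{\T}Ay-b\|y\|^2 : y\text{ is a weighting of }G\big\},
\]
and call a weighting \emph{$b$-optimal} if it attains the maximum. By Lagrange multipliers, a $b$-optimal weighting satisfies
\begin{equation}\label{kkt}
(Ay)_v=L_b(G)+by_v\qquad\text{for all }v\in\supp y .
\end{equation}
The next lemma relates $L_b(G)$ to the spectral radius.

\begin{lemma}\label{spec}
Let $G$ have $m\ge1$ edges and spectral radius $\rho$, and let $b\ge0$ satisfy $\rho(\rho-b)\ge m$. Then
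\[
L_b(G)\ge\frac{\rho(\rho-b)}{2m}.
\]
If equality holds, $b>0$ and $G$ has no isolated vertices, then $G$ is regular.
\end{lemma}

\begin{proof}
Put $a=\rho-b>0$ and $C=A+aI$. The squares of the eigenvalues of $A$ sum to $2m$, so the square of the least eigenvalue is at most $2m-\rho^2\le\rho^2-2\rho b=a^2-b^2$. Hence $C$ is positive semidefinite, and it is positive definite if $b>0$. Let $x$ be a non-negative eigenvector of $A$ for $\rho$. Splitting a vector $z$ into its components parallel and orthogonal to $x$ gives
\begin{equation}\label{psd}
z^{\T}Cz\ge(\rho+a)\frac{(x^{\T}z)^2}{\|x\|^2}.
\end{equation}

Write $x=f+g$, where $f_v=\min\{x_v,1\}$ and $g_v=\max\{x_v-1,0\}$. When $x$ is multiplied by a positive scalar, the ratio $x^{\T}f/\|x\|^2$ varies continuously. It equals $1$ for small scalars and tends to $0$ for large ones. We may therefore scale $x$ so that
\[
x^{\T}f=\frac{a}{\rho+a}\|x\|^2\qquad\text{and}\qquad x^{\T}g=\frac{\rho}{\rho+a}\|x\|^2 .
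\]
Then \eqref{psd} yields $f^{\T}Cf\ge a\,x^{\T}f$ and $g^{\T}Cg\ge\rho\,x^{\T}g$. Let $W=\sum_vg_v>0$. Since $f_v=1$ whenever $g_v>0$, we have $f^{\T}g=W$. Therefore
\begin{align*}
2m\ge f^{\T}Af&=f^{\T}Cf-a\|f\|^2\ge a(x-f)^{\T}f=aW,\\
g^{\T}Ag-b\|g\|^2&=g^{\T}Cg-\rho\|g\|^2\ge\rho(x-g)^{\T}g=\rho W .
\end{align*}
The weighting $g/W$ now shows that $L_b(G)\ge\rho/W\ge\rho a/(2m)$.

Suppose that equality holds, $b>0$ and no vertex is isolated. Then $f^{\T}Af=2m$, so $f$ is the all-one vector. Also \eqref{psd} is tight for $z=f$, so $f$ is parallel to $x$ because $C$ is positive definite. Thus $G$ is regular.
\end{proof}

\section{The proofs of Theorems \ref{t1} and \ref{t2}}\label{sec-book}

Let $r\ge2$. For every $(r+1)$-clique $K$ and every vertex $u$, we have
\begin{equation}\label{point}
|N(u)\cap K|\le r-1+\big|\{v\in K: u\in N(K\setminus\{v\})\}\big|.
\end{equation}
Indeed, the last term is $0$, $1$ or $r+1$ according as $|N(u)\cap K|$ is less than $r$, equal to $r$, or equal to $r+1$. Equality holds exactly when $|N(u)\cap K|\in\{r-1,r\}$.

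\begin{lemma}\label{key}
Let $r\ge2$ and $b=bk_r(G)$.
\begin{itemize}
\item[\rm(i)] If the support of some $b$-optimal weighting contains an $(r+1)$-clique, then $L_b(G)\le\frac{r-1}{r+1}$.
\item[\rm(ii)] $L_{b/r}(G)\le1-\frac1r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y$ be such a weighting. Among the $(r+1)$-cliques in $\supp y$, choose $K$ with $y(K)$ maximum. Let $v\in K$ and $u\in N(K\setminus\{v\})$. Then $y_u\le y_v$, since otherwise replacing $v$ by $u$ would give a clique of larger weight. Hence $y(N(K\setminus\{v\}))\le by_v$. By \eqref{kkt} and \eqref{point},
\[
(r+1)L_b(G)+b\,y(K)=\sum_uy_u|N(u)\cap K|\le r-1+\sum_{v\in K}y(N(K\setminus\{v\}))\le r-1+b\,y(K).
\]

(ii) Let $y$ be $(b/r)$-optimal. By Lemma \ref{ms}, we may assume that $\supp y$ contains an $r$-clique. Choose one, say $K$, with $y(K)$ maximum. The same exchange shows that $y_u\le\min_{v\in K}y_v\le y(K)/r$ for all $u\in N(K)$. Thus
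\[
rL_{b/r}(G)+\frac br\,y(K)=\sum_uy_u|N(u)\cap K|\le r-1+y(N(K))\le r-1+\frac br\,y(K).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Put $b=bk_r(G)$. By Theorem \ref{nik}, $G$ contains $K_{r+1}$, so $b\ge1$. Suppose that
\begin{equation}\label{ass}
b\le\rho-\frac{r-1}{r+1}\cdot\frac{2m}{\rho}.
\end{equation}
We show that equality holds and that $G$ is regular. Since $r\ge3$, we have $\rho(\rho-b)\ge\frac{r-1}{r+1}\cdot 2m\ge m$. Thus $b<\rho$, and Lemma \ref{spec} gives
\begin{equation}\label{chain}
L_b(G)\ge\frac{\rho(\rho-b)}{2m}\ge\frac{r-1}{r+1}.
\end{equation}

Let $y$ be $b$-optimal, and let $H=G[\supp y]$. Assume that $H$ is $K_{r+1}$-free. Then $e(H)<m$, so $\rho(H)<\rho$ by Theorem \ref{nik}, and hence $y^{\T}Ay<\rho\|y\|^2$. With Lemma \ref{ms}, this gives
\[
L_b(G)<\Big(1-\frac b\rho\Big)y^{\T}Ay\le\Big(1-\frac b\rho\Big)\Big(1-\frac1r\Big)\le\frac{\rho(\rho-b)}{2m},
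\]
contrary to \eqref{chain}. So $H$ contains $K_{r+1}$. By Lemma \ref{key}(i), both inequalities in \eqref{chain} are equalities. Therefore \eqref{ass} is an equality, and $G$ is regular by Lemma \ref{spec}. This proves the first bound, and shows that only regular graphs can attain it.

If $G$ is regular of order $n$, then $2m/\rho=n$. For any $(r+1)$-clique $K$, summing \eqref{point} over all $u$ gives
\[
(r+1)\rho\le(r-1)n+\sum_{v\in K}|N(K\setminus\{v\})|\le(r-1)n+(r+1)b .
\]
The first bound is attained exactly when both steps are equalities, which is the stated condition.

Next suppose that $b<r\rho-(r-1)\frac{2m}\rho$. Then $\rho(\rho-\frac br)>2m(1-\frac1r)\ge m$. Lemma \ref{spec} gives $L_{b/r}(G)>1-\frac1r$, contrary to Lemma \ref{key}(ii). Finally, $\frac{2m}\rho\le\frac{r}{r-1}\rho$, so the first term of the maximum in \eqref{main} is at least $\frac\rho{r+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
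By Tur\'an's theorem, $b=bk_r(G)\ge1$. Let $n_1,\dots,n_r$ be the part sizes of $T_{n,r}$, and put
\[
z_v=\frac1{n-d(v)+b},\qquad Z=\sum_vz_v,\qquad Z_0=\sum_{i=1}^r\frac{n_i}{n_i+b}.
\]
Let $\ell$ be the affine function that agrees with $1/(j+b)$ at $j=\lfloor n/r\rfloor$ and at $j=\lfloor n/r\rfloor+1$. It is strictly decreasing, and by convexity $\ell(j)\le1/(j+b)$ for every positive integer $j$. Since $\sum_v(n-d(v))=n^2-2m<\sum_in_i^2$, we get
\[
Z\ge\sum_v\ell(n-d(v))>\sum_in_i\,\ell(n_i)=Z_0 .
\]
Applying $2z_uz_v\le z_u^2+z_v^2$ to all non-adjacent pairs gives
\[
Z^2-z^{\T}Az+b\|z\|^2\le\sum_v(n-d(v)+b)z_v^2=Z .
\]
Hence the weighting $z/Z$ shows that $1-L_b(G)\le1/Z<1/Z_0$.

Let $y$ be $b$-optimal. Assume that $\supp y$ contains no $(r+1)$-clique, and take $V_1,\dots,V_k$ from Lemma \ref{ms}. Two applications of the Cauchy--Schwarz inequality give
\[
1-L_b(G)\ge\sum_{i=1}^ky(V_i)^2\Big(1+\frac b{|V_i|}\Big)\ge\Big(\sum_{i=1}^k\frac{|V_i|}{|V_i|+b}\Big)^{-1}\ge\frac1{Z_0},
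\]
where the last step holds because $j/(j+b)$ is increasing and concave in $j$. This is a contradiction. So Lemma \ref{key}(i) applies, and the uniform weighting gives $\frac{2m}{n^2}-\frac bn\le L_b(G)\le\frac{r-1}{r+1}$.
\end{proof}

\begin{remark}
Passing from an eigenvector to the Motzkin--Straus program is Nikiforov's idea \cite{N02}. He uses the weights $x_v^2$, whereas Lemma \ref{spec} truncates the eigenvector. The weights $z_v$ are modeled on the Caro--Wei bound. A diagonal term of the opposite sign was added to the program by Bomze \cite{Bomze} in order to concentrate the maximizers on cliques. Here the diagonal term spreads the weight out, and in Lemma \ref{key} it cancels the contribution of the books.
\end{remark}

\section{The proof of Theorem \ref{t3}}\label{sec-tri}

It suffices to treat connected graphs. Indeed, if $G$ is disconnected, then a component $G_0$ with $\rho(G_0)=\rho$ has $e(G_0)<m\le\rho^2$. So $G_0$ is not complete bipartite, and the connected case gives $\tau_3(G)\ge\rho+\rho^2-e(G_0)>\rho+\rho^2-m$.

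Let $G$ be connected, and let $x$ be its positive eigenvector for $\rho$ with $\sum_vx_v=1$. By Theorem \ref{nik}, $G$ contains a triangle. Write $\tau=\tau_3(G)$, and let $d_T(w)$ be the number of triangular edges at $w$. Let $a(w)$ be the number of edges inside $N(w)$; all of these are triangular. Let $s(w)$ be the number of edges with no end in $N(w)$, and let $s_T(w)$ be the number of triangular ones among them. Counting each edge according to its number of ends in $N(w)$, we get
\[
\sum_{v\in N(w)}d(v)=m+a(w)-s(w),\qquad\sum_{v\in N(w)}d_T(v)=\tau+a(w)-s_T(w).
\]
Multiply both identities by $x_w$ and sum over $w$. Since $Ax=\rho x$ and $\sum_vd(v)x_v=\rho$, we obtain
\begin{gather}
\Phi:=\sum_wx_w\big(a(w)-s_T(w)\big)\ge\sum_wx_w\big(a(w)-s(w)\big)=\rho^2-m\ge0,\label{phi}\\
\rho\sum_wx_wd_T(w)=\tau+\Phi.\label{tau}
\end{gather}
The identity for $\rho^2-m$ in \eqref{phi} is the one used for books in \cite{ZYZZ,LLN}.

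If every vertex lies in a triangle, let $\gamma=2/\rho$. Otherwise, among the vertices in no triangle, choose $w_0$ with $\sigma=s_T(w_0)$ minimum, and put $U=N(w_0)$. The set $U$ is independent, so each triangle has an edge with no end in $U$. Thus $\sigma\ge1$, and in this case we let $\gamma=\max\{2/\rho,1/\sigma\}$.

\begin{lemma}\label{gam}
If $w$ lies in a triangle, then $\gamma a(w)\le d_T(w)-1$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices joined to $w$ by triangular edges, and let $d=|D|\ge2$. All $a(w)$ edges inside $N(w)$ lie inside $D$. The spectral radius is at least the average degree of $G[D\cup\{w\}]$, and $a(w)\le\binom d2$. Hence
\begin{equation}\label{cone}
\rho\ge\frac{2(a(w)+d)}{d+1}\ge\frac{2a(w)}{d-1}.
\end{equation}
This settles the case $\gamma=2/\rho$.

Now let $\gamma=1/\sigma$. If $w\in U$, then $D\cap U=\emptyset$, so $a(w)\le\sigma\le\sigma(d-1)$. If $w\notin U$, let $k=|D\setminus U|$. Then $k\ge1$, as $D$ contains an edge. Of the $\sigma$ triangular edges with no end in $U$, exactly $k$ contain $w$. So at most $\sigma-k$ edges lie inside $D\setminus U$, and
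\begin{equation}\label{sig}
a(w)\le(\sigma-k)+k(d-k)\le(\sigma-k)(d-1)+k(d-1)=\sigma(d-1).
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Every vertex $w$ satisfies
\begin{equation}\label{all}
d_T(w)\ge1+\gamma\big(a(w)-s_T(w)\big).
\end{equation}
For $w$ in a triangle, this follows from Lemma \ref{gam}. For any other $w$, we have $d_T(w)=a(w)=0$ and $\gamma s_T(w)\ge\gamma\sigma\ge1$. Now \eqref{phi}, \eqref{tau}, \eqref{all} and $\gamma\rho\ge2$ give
\begin{equation}\label{fin}
\tau\ge\rho+(\gamma\rho-1)\Phi\ge\rho+\Phi\ge\rho+\rho^2-m .
\end{equation}

Suppose that equality holds throughout. Then $s(w)=s_T(w)$ and \eqref{all} is tight for every $w$. In particular, every vertex $w$ in a triangle has $s(w)=0$ and $\gamma a(w)=d_T(w)-1$. If $\gamma=2/\rho$, then \eqref{cone} is tight for such a vertex. So $G$ contains $K_{d+1}$ with $d=\rho$, and the connected graph $G$ is complete.

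Otherwise $\gamma=1/\sigma>2/\rho$, and \eqref{fin} forces $\Phi=0$. Hence $m=\rho^2=\tau^2$. Take a vertex $w\notin U$ that lies in a triangle. Equality in \eqref{sig} gives $k=1$, and either $\sigma=1$ or $d=2$. If $d=2$, then $\sigma=a(w)=1$ as well. So exactly one edge $uv$ of $G$ has no end in $U$, and this edge is triangular.

Let $z\in U$. Since $s(u)=s(v)=0$, the edge $w_0z$ meets both $N(u)$ and $N(v)$. As $u,v\notin N(w_0)$, the vertex $z$ is adjacent to $u$ and $v$, and therefore $s(z)=0$. Each vertex $w\notin U\cup\{u,v\}$ sends an edge to $U$. This edge meets $N(z)$, so $w$ is adjacent to $z$. Thus $G\cong K_{p,q}^+$ with $q=|U|$, and $pq+1=m=\tau^2=(2q+1)^2$ gives $p=4q+4$.

Conversely, $K_n$ with $n\ge3$ has $\tau=m$ and $\rho^2+\rho=2m$. The graph $K^+_{4q+4,q}$ has $m=(2q+1)^2$ and $\tau=\rho=2q+1$, as noted in \cite{CLT}. Indeed, it has an eigenvector for $2q+1$ with entries $1$ on the part of size $q$, $\frac12$ on the ends of the extra edge, and $\frac q{2q+1}$ elsewhere.
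\end{proof}

\section{The proof of Theorem \ref{t4}}\label{sec-cl}

Fix $r\ge3$. Call an edge \emph{heavy} if it lies in an $(r+1)$-clique, and \emph{light} otherwise. Write $A=A_1+A_0$, where $A_1$ and $A_0$ are the adjacency matrices of the heavy and of the light edges. For a weighting $y$, let
\[
P=y^{\T}A_1y,\qquad Q=y^{\T}A_0y,\qquad\nu=A_0y .
\]

\begin{lemma}\label{light}
If $K$ is a maximal clique of order $k\ge r+1$, then every weighting satisfies
\[
(k-r)Q\le2\Big(\sum_{v\in K}h_v-1\Big)\max_u\nu_u .
\]
In particular, if all $h_v$ have the same value $h\le\frac1r$, then $Q\le2h(1-h)$.
\end{lemma}

\begin{proof}
Let $j_u=|K\setminus N(u)|-1$. Since $K$ is maximal, $j_u\ge0$ for all $u$. Also $\sum_uy_uj_u=\sum_{v\in K}h_v-1$. The ends of an edge $uw$ and their common neighbors in $K$ form a clique of order at least $k-j_u-j_w$. So $j_u+j_w\ge k-r$ if $uw$ is light. Multiplying by $2y_uy_w$ and summing over the light edges gives $(k-r)Q\le2\sum_uy_uj_u\nu_u$, which proves the first statement. For the second, note that $kh-1\le(k-r)h$ and $\nu_u\le1-h$.
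\end{proof}

Fix $\alpha$ with $1-\frac1r\le\alpha<1$, and put $\theta=2\alpha-1$, so that $0<\theta<\alpha$. Define
\begin{align*}
\Psi(P,Q)&=\max_{0\le t\le\theta}\big(\sqrt{tP}+\sqrt{(1-t)Q}\big)^2\\
&=\begin{cases}
P+Q,&\text{if }(1-\theta)P\le\theta Q,\\
\big(\sqrt{\theta P}+\sqrt{(1-\theta)Q}\big)^2,&\text{otherwise.}
\end{cases}
\end{align*}
Then $\Psi\le P+Q$. For $Q>0$, the function $\Psi$ is continuously differentiable, and its partial derivatives satisfy
\begin{equation}\label{lam}
\Psi_P>0,\qquad \Psi_Q=(1+\lambda)\Psi_P,\qquad\text{where}\quad1+\lambda=\max\bigg\{1,\sqrt{\frac{(1-\theta)P}{\theta Q}}\bigg\}.
\end{equation}
In particular, $\Psi$ does not decrease if $Q$ increases while $P+Q$ stays fixed.

\begin{proposition}\label{prop}
No weighting of any graph satisfies both
\begin{equation}\label{bad}
\Psi(P,Q)\ge\alpha\qquad\text{and}\qquad P+Q>\alpha .
\end{equation}
\end{proposition}

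\begin{proof}
Suppose otherwise, and let $G$ be a graph of least order that has such a weighting. Deleting a vertex of weight $0$ preserves $P+Q$ and does not decrease $Q$, since light edges remain light. So every weighting of $G$ that satisfies \eqref{bad} is positive.

We can choose a weighting $y$ that satisfies \eqref{bad} and maximizes $\Psi$ over all weightings of $G$. Indeed, if the maximum is $\alpha$, then the given weighting attains it. If the maximum is larger, then every maximizer satisfies \eqref{bad}. We have $Q>0$, since otherwise $\Psi=\theta P<\alpha$.

Take $\lambda\ge0$ from \eqref{lam}, and let $M=A+\lambda A_0$. As $y$ is a positive maximizer, all entries of $My$ are equal to $\mu=P+(1+\lambda)Q$. With $\eta=1-\mu$, it follows that
\begin{equation}\label{first}
h_v=\eta+\lambda\nu_v\qquad\text{and}\qquad\nu_v\le\frac\mu{1+\lambda}\qquad\text{for all }v .
\end{equation}

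\medskip\noindent\textbf{Case 1.} $\lambda=0$, that is, $(1-\theta)P\le\theta Q$.

All $h_v$ equal $\eta=1-P-Q<1-\alpha\le\frac1r$, and $G$ contains $K_{r+1}$ by Lemma \ref{ms}. Lemma \ref{light} gives $Q\le2\eta(P+Q)<(1-\theta)(P+Q)$. Hence $\theta Q<(1-\theta)P$, a contradiction.

\medskip\noindent\textbf{Case 2.} $\lambda>0$.

Let $\zeta=\frac{1-\alpha}{1+\theta\lambda}$, so that $0<\zeta\le\frac1r$. Substituting $P=\frac{\theta(1+\lambda)^2}{1-\theta}Q$ gives
\[
\mu=\frac{(1+\lambda)(1+\theta\lambda)}{1-\theta}\,Q\qquad\text{and}\qquad\Psi=\frac{(1+\theta\lambda)^2}{1-\theta}\,Q=\frac{1+\theta\lambda}{1+\lambda}\,\mu .
\]
Since $1-\theta=2(1-\alpha)$ and $\Psi\ge\alpha$, we obtain
\begin{equation}\label{par}
Q=\frac{2\zeta\mu}{1+\lambda}\qquad\text{and}\qquad\eta\le1-\frac{\alpha(1+\lambda)}{1+\theta\lambda}=(1-\lambda)\zeta .
\end{equation}

Call a non-zero vector $\xi$ \emph{admissible} if $\sum_v\xi_v=0$ and $\xi^{\T}\nu=0$.

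\begin{claim}\label{c1}
If $\xi$ is admissible, then $\xi^{\T}M\xi\le0$, and $\xi^{\T}A\xi$ and $\xi^{\T}A_0\xi$ are not both zero.
\end{claim}

We have $\xi^{\T}A_0y=0$ and $\xi^{\T}My=0$, hence also $\xi^{\T}A_1y=0$. So replacing $y$ by $y+\varepsilon\xi$ changes $P$ by $\varepsilon^2\xi^{\T}A_1\xi$ and $Q$ by $\varepsilon^2\xi^{\T}A_0\xi$. By \eqref{lam}, it changes $\Psi$ by $\varepsilon^2\Psi_P\,\xi^{\T}M\xi+o(\varepsilon^2)$, and the maximality of $y$ gives $\xi^{\T}M\xi\le0$. If $\xi^{\T}A\xi=\xi^{\T}A_0\xi=0$, then $P$ and $Q$ do not depend on $\varepsilon$. A suitable $\varepsilon$ then gives a weighting with a zero entry that satisfies \eqref{bad}, which is impossible. This proves Claim \ref{c1}.

\begin{claim}\label{c2}
There is a partition $V(G)=K\cup R$ such that every non-adjacent pair consists of some $v\in K$ and some $u\in R$ with $\nu_v<\nu_u$. Moreover, $K$ is a maximal clique of order $k\ge r+1$.
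\end{claim}

Distinct non-adjacent vertices $u,v$ have $\nu_u\ne\nu_v$, since otherwise $\mathbf e_u-\mathbf e_v$ violates Claim \ref{c1}. Suppose that $v$ has non-neighbors $u,w$ with $\nu_u<\nu_v<\nu_w$. Then
\[
\xi=(\nu_w-\nu_v)\mathbf e_u-(\nu_w-\nu_u)\mathbf e_v+(\nu_v-\nu_u)\mathbf e_w
\]
is admissible. If $uw$ is an edge, then $\xi^{\T}M\xi>0$. If it is not, then $\xi^{\T}A\xi=\xi^{\T}A_0\xi=0$. Both contradict Claim \ref{c1}.

Let $R$ be the set of vertices that have a non-neighbor with a smaller value of $\nu$, and let $K=V(G)\setminus R$. The first assertion follows, and it shows that $K$ and $R$ are cliques and that $K$ is maximal. Assign each vertex of $R$ to one of its non-neighbors in $K$. For $v\in K$, let $V_v$ consist of $v$ and the vertices assigned to it. By \eqref{first}, $h_u\ge h_v\ge y(V_v)$ for all $u\in V_v$. Hence
\[
\frac1r>1-P-Q=\sum_uy_uh_u\ge\sum_{v\in K}y(V_v)^2\ge\frac1k .
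\]
This proves Claim \ref{c2}. In particular, all edges inside $K$ are heavy.

\begin{claim}\label{c3}
Let $u,u'\in R$ and $v,v'\in K$ with $uv,u'v'\notin E(G)$ and $uv',u'v\in E(G)$. Then $uu'$ is light, and $uv'$ and $u'v$ are heavy.
\end{claim}

Let $c=\nu_u-\nu_v>0$ and $c'=\nu_{u'}-\nu_{v'}>0$. The vector $\xi=c'(\mathbf e_u-\mathbf e_v)-c(\mathbf e_{u'}-\mathbf e_{v'})$ is admissible, and $\xi^{\T}A\xi=0$. So Claim \ref{c1} gives
\[
0>\xi^{\T}A_0\xi=-2cc'\big((A_0)_{uu'}-(A_0)_{uv'}-(A_0)_{u'v}\big),
\]
which proves Claim \ref{c3}.

\medskip
We shall use the following immediate consequence of Claim \ref{c3}.
\begin{itemize}
\item[$(*)$] Let $w\in R$ and $p,q\in K$, where $wp\notin E(G)$ and $wq$ is a light edge. Then every vertex of $R$ that is adjacent to $p$ is adjacent to $q$.
\end{itemize}

\begin{claim}\label{c4}
$\eta>0$ and $\lambda<1$.
\end{claim}

Choose $q\in K$ with the fewest neighbors in $R$. Suppose that $q$ is on a light edge $qw$. Then $w\in R$, and $w$ has a non-neighbor $p\in K$. By $(*)$, $p$ has fewer neighbors in $R$ than $q$, a contradiction. So $\nu_q=0$, and $\eta=h_q\ge y_q>0$. Now \eqref{par} gives $\lambda<1$, proving Claim \ref{c4}.

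\medskip
Let $Y$ be the set of vertices of $R$ that send a light edge to $K$.

\begin{claim}\label{c5}
The sets $N(w)\cap K$ with $w\in Y$ form a chain under inclusion.
\end{claim}

Suppose not. Then there are $w_1,w_2\in Y$ and $p_1,p_2\in K$ such that, for $i=1,2$, the vertex $w_i$ is adjacent to $p_{3-i}$ but not to $p_i$. Choose $q_i\in K$ such that $w_iq_i$ is a light edge; clearly $q_i\ne p_i$. By Claim \ref{c3}, the edge $w_ip_{3-i}$ lies in an $(r+1)$-clique $C_i$. Since $w_iq_i$ is light, $q_i$ lies outside $C_i$ and has at least two non-neighbors in $C_i$. Let $U_i$ consist of two of them. Then $U_i\subseteq R$. Put $S_i=\{p_i,q_i\}$.

The vertices of $U_i$ are not adjacent to $q_i$, so by $(*)$ they are not adjacent to $p_i$. They are adjacent to $p_{3-i}$, so by $(*)$ they are adjacent to $q_{3-i}$. Thus $U_i$ has no edge to $S_i$ and is completely joined to $S_{3-i}$. In particular, $U_1,U_2,S_1,S_2$ are pairwise disjoint. By Claim \ref{c3}, the edges between $U_1$ and $U_2$ are light, and those between $U_i$ and $S_{3-i}$ are heavy. The edge inside $U_i$ and the edges inside $K$ are heavy too. Hence the vectors $\xi_i=\mathbf 1_{U_i}-\mathbf 1_{S_i}$ satisfy
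\[
\xi_1^{\T}M\xi_1=\xi_2^{\T}M\xi_2=4,\qquad\xi_1^{\T}M\xi_2=4(1+\lambda)+4-4-4=4\lambda .
\]
Since $0<\lambda<1$, the matrix $M$ is positive definite on the plane spanned by $\xi_1$ and $\xi_2$. Every vector of this plane has coordinate sum $0$, so the plane contains an admissible vector. This contradicts Claim \ref{c1} and proves Claim \ref{c5}.

\medskip
A vertex of $Y$ and its neighbors in $K$ form a clique that contains a light edge. So each vertex of $Y$ has at most $r-1$ neighbors in $K$. By Claim \ref{c5}, some $v_0\in K$ has no neighbor in $Y$. Then $\nu_{v_0}=0$ and $y(Y)\le h_{v_0}=\eta$. Consequently,
\[
\sum_{v\in K}\nu_v\le(r-1)y(Y)\le r\eta .
\]
Lemma \ref{light}, \eqref{first} and \eqref{par} now give
\[
(k-r)\zeta\le\sum_{v\in K}h_v-1\le(k-r)\eta+r(1+\lambda)\eta-1 .
\]
But $r(1+\lambda)\eta\le r\zeta(1-\lambda^2)\le1$ by \eqref{par}. Hence $\zeta\le\eta\le(1-\lambda)\zeta$, a contradiction.
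\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
Let $\alpha=\frac{\rho^2}{2m}$, so that $1-\frac1r\le\alpha<1$, and let $t=\tau_{r+1}(G)/m$. We must show that $t\ge\theta=2\alpha-1$. Suppose that $t<\theta$. Let $x$ be a non-negative unit eigenvector for $\rho$ that is supported on one component, and let $y_v=x_v^2$. The Cauchy--Schwarz inequality, applied separately to the heavy and the light edges, gives
\[
\rho=2\sum_{uv\in E(G)}x_ux_v\le\sqrt{2tmP}+\sqrt{2(1-t)mQ}.
\]
So $\alpha\le\Psi(P,Q)\le P+Q$, and Proposition \ref{prop} forces $P+Q=\alpha$. This means that
\[
\Big(\sum_{uv\in E(G)}x_ux_v\Big)^2=m\sum_{uv\in E(G)}x_u^2x_v^2 ,
\]
so $x_ux_v$ has the same positive value on all edges. As no vertex is isolated, $x$ is positive and $G$ is connected. By Theorem \ref{nik}, $G$ contains $K_{r+1}$. The vector $x$ is constant on any triangle, and then on all of $G$ by connectivity.

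Thus $G$ is regular and $y$ is uniform. It follows that $Q=(1-t)\alpha$ and that $h_v=1-\alpha\le\frac1r$ for all $v$. Lemma \ref{light} gives $1-t\le2(1-\alpha)$, that is, $t\ge\theta$, a contradiction.
\end{proof}

\begin{remark}
Shifting weight while controlling the edges inside and outside cliques simultaneously is the symmetrization idea that F\"uredi and Maleki \cite{FM} introduced for triangular edges. Claim \ref{c1} combines it with the second-order condition at a maximum, which also restricts shifts between adjacent vertices.
\end{remark}

\section{Further work}\label{sec-con}

We first give the examples that complete the proof of Corollary \ref{cor}. Note that an $n$-vertex graph with $m>(1-\frac1r)\frac{n^2}2$ edges has $\rho^2\ge(2m/n)^2>2m(1-\frac1r)$.

For $r\ge2$ and $k\ge r^2$, take disjoint sets $V_{ij}$ of size $t$, where $1\le i\le r+1$ and $1\le j\le k$. Join $V_{ij}$ completely to $V_{i'j'}$ whenever $i\ne i'$ and $j\ne j'$. For $r=2$ this is a known construction; see \cite{BN,LLN}. The resulting graph is regular, with
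\[
n=(r+1)kt,\qquad\rho=r(k-1)t,\qquad bk_r=(k-r)t=\rho-\frac{r-1}{r+1}\,n .
\]
Since $k\ge r^2$, we have $\rho^2\ge2m(1-\frac1r)$. So the first term in \eqref{main} is attained. For $k=r^2$, we have $\rho^2=2m(1-\frac1r)$ and $bk_r=\frac\rho{r+1}$. The second term in \eqref{main} is attained by every regular complete multipartite graph with more than $r$ parts.

Now let $k=r^2$ and $t\ge2$. Enlarge $V_{11}$ and $V_{22}$ by one vertex each, and shrink $V_{12}$ and $V_{21}$ by one vertex each. The order is unchanged, and $m=(1-\frac1r)\frac{n^2}2+2$. The common neighborhood of an $r$-clique consists of $r^2-r$ sets $V_{ij}$ with the same $i$. Therefore
\[
bk_r\le(r^2-r)t+1=\frac{r-1}{r(r+1)}\,n+1\le\frac1{r+1}\sqrt{\frac{2(r-1)}r}\,\sqrt m+1 .
\]
So the constant $c_r$ in Corollary \ref{cor} cannot be increased, and the last bound of Theorem \ref{t2} is exact for these values of $n$.

Next, let $r\ge3$ and add one edge to $T_{rk,r}$. Then $m=\binom r2k^2+1>(1-\frac1r)\frac{n^2}2$ and
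\[
\tau_{r+1}=\binom{r-1}2k^2+2(r-1)k+1=\Big(\frac{r-2}r+o(1)\Big)m\qquad\text{as }k\to\infty .
\]
Hence $c'_{r+1}=\frac{r-2}r$, and Corollary \ref{cor} is proved.

For odd $r$, the first term in \eqref{main} is attained at every rational value of $\rho^2/(2m)$ in $[1-\frac1r,1-\frac1{r+1}]$. To see this, let $(1-\frac1r)k\le b\le k$, and take the join of $\frac{r+1}2$ copies of a $b$-regular bipartite graph with parts of size $k$. It has $n=(r+1)k$, $\rho=(r-1)k+b$ and $bk_r=b$. For even $r$, and for larger values of $\rho^2/(2m)$, we have shown sharpness only along a sequence of values. Likewise, Theorem \ref{t4} is asymptotically sharp at the threshold, but we do not claim this at intermediate values.

\begin{problem}
Given $r\ge2$ and $1-\frac1r<\alpha<1$, determine the infima of $bk_r(G)/\sqrt m$ and of $\tau_{r+1}(G)/m$ over all graphs with $\rho^2(G)\ge2\alpha m$.
\end{problem}

Our results also leave open the question of Erd\H{o}s \cite{E69} on the number of cliques that share a single edge. Its spectral form, in which the order of magnitude is known from \cite{LLZ}, is the following.

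\begin{problem}
Given $r\ge3$, find the largest $c$ such that every graph with $\rho^2(G)>2m(1-\frac1r)$ has an edge in at least $(c-o(1))m^{(r-1)/2}$ copies of $K_{r+1}$.
\end{problem}

\end{document}
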